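\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{On the Rankin--Selberg problem in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a holomorphic Hecke cusp form $\phi$, we obtain the error term $O(X^{6/13+\varepsilon})$ for the sum of the coefficients of $\zeta(s)L(s,\phi)$. For tempered cuspidal $L$-functions of degree at least three, we save an explicit power of $\log X$ over Landau's bound.
\end{abstract}

\maketitle

\section{Introduction}

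Let $L(s,\Pi)=\sum_{n\geq1}\lambda_\Pi(n)n^{-s}$ be an $L$-function of degree $d$ satisfying the generalized Ramanujan conjecture (GRC), and define
\[
  \mathcal A(X,\Pi):=\sum_{n\leq X}\lambda_\Pi(n).
\]
Landau's method evaluates $\mathcal A(X,\Pi)$ with an error $O(X^{(d-1)/(d+1)+\varepsilon})$; see \cite{CN,FI}. The Rankin--Selberg problem asks for a smaller exponent when $\Pi=1\boxplus\Sym^2\phi$, where $d=4$. Huang \cite{H1,H2} lowered $3/5$ to $3/5-3/305$, and Dasgupta--Leung--Young \cite{DLY} lowered it to $4/7$.

Here we mainly consider the same question in degree three. In this degree Landau's exponent is $1/2$, which is also what contour integration gives under the Lindel\"of hypothesis. Let $\phi$ be a holomorphic Hecke cusp form of weight $k$ for $\SL(2,\mathbb Z)$, with normalized eigenvalues $\lambda_\phi(n)$. Then $L(s,1\boxplus\phi)=\zeta(s)L(s,\phi)$ has coefficients $\lambda_{1\boxplus\phi}(n)=\sum_{m\mid n}\lambda_\phi(m)$. Huang--Lin--Wang \cite{HLW} showed that
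\begin{equation}\label{eqn:main}
  \mathcal A(X,1\boxplus\phi)=L(1,\phi)X+O_{\phi,\delta}(X^{1/2-\delta})
\end{equation}
for $\delta<4/739=0.00541\ldots$, which is the best published result that we know of. We enlarge the saving about sevenfold.

\begin{theorem}\label{thm:1+2}
The asymptotic formula \eqref{eqn:main} holds for every $\delta<1/26=0.03846\ldots$.
\end{theorem}

The dual sum of $\mathcal A(X,1\boxplus\phi)$ is a bilinear form in a smooth variable $\ell$ and a variable $m$ weighted by $\lambda_\phi(m)$. When $\ell$ is not too short, we remove $\lambda_\phi(m)$ by the Cauchy--Schwarz inequality, as in \cite{H2,KLM}, and apply van der Corput's method in two variables. When $\ell$ is short, the papers \cite{H1,H2,HLW} estimate the $m$-sum for each $\ell$ separately. We treat all $\ell$ together. For this we use a variant of Jutila's transformation method \cite{Ju87}, with an average over primes and Weber's integral as in Aggarwal--Holowinsky--Lin--Qi \cite{AHLQ}. The idea of applying that method to a family of phases is also due to Jutila \cite{Ju91}.

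For a cuspidal $L$-function there is no smooth variable, but the Euler product still gives a bilinear structure away from the primes. This leads to the following result.

\begin{theorem}\label{thm:cusp}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL(d)$ over $\mathbb Q$, with $d\geq3$, which is tempered at every place. Let $\gamma\in[0,1)$ satisfy
\begin{equation}\label{eqn:gamma}
  \sum_{p\leq x}\frac{|\lambda_\pi(p)|}{p}\leq(1-\gamma)\log\log x+O(1).
\end{equation}
Then, for large $X$,
\[
  \mathcal A(X,\pi)\ll_{\pi,\gamma} X^{\frac{d-1}{d+1}}(\log X)^{-\gamma-\frac{2(1-\gamma)}{d+1}}\log\log X.
\]
\end{theorem}

Rankin--Selberg theory and the Cauchy--Schwarz inequality always allow $\gamma=0$. Inserting \eqref{eqn:gamma} into Landau's method saves only $(\log X)^{\gamma}$; compare Tang--Wu \cite{TW}. The further saving comes from a decomposition in the spirit of Montgomery--Vaughan \cite{MV}. For $\pi=\Sym^2\phi$, the Sato--Tate law \cite{BGHT} allows any $\gamma<1-3\sqrt3/(2\pi)$, so that
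\[
  \mathcal A(X,\Sym^2\phi)\ll X^{1/2}(\log X)^{-0.586}.
\]

\begin{remark}
These results fall short of the two main goals in the subject. We do not improve the exponent in the degree four Rankin--Selberg problem, and we do not obtain a power saving in the cuspidal case. The exponent $6/13$ is also larger than Kolesnik's $43/96$ for $\zeta(s)^3$ \cite{Ko}, where all three variables are smooth.
\end{remark}

\medskip
In \S\ref{sec:prelim} we collect summation formulae and bounds for oscillatory sums and integrals. Theorem \ref{thm:1+2} is proved in \S\ref{sec:proof1}, and Theorem \ref{thm:cusp} in \S\ref{sec:proof2}.

\medskip
\textbf{Notation.}
We write $e(x)=e^{2\pi ix}$. The small positive number $\varepsilon$ and the large number $A$ may vary from line to line. A smooth function is \emph{inert} if each of its derivatives is bounded independently of the parameters. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for all $A$, where $T$ is the size of the phase. Implied constants may depend on the automorphic form and on fixed small exponents.

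\section{Preliminaries}\label{sec:prelim}

\subsection{$L$-functions and dual sums}

Let $\Pi$ be either $1\boxplus\phi$ or a representation $\pi$ as in Theorem \ref{thm:cusp}. Let $d$ be its degree, $q$ its conductor, and $\kappa$ the residue of $L(s,\Pi)$ at $s=1$. We have $|\lambda_\Pi(n)|\leq\tau_d(n)$, by Deligne's theorem in the first case. The functional equation gives, for $g\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eqn:summation}
  \sum_{n\geq1}\lambda_\Pi(n)g(n)=\kappa\int_0^\infty g(x)\dd x
  +\sum_{n\geq1}\overline{\lambda_\Pi(n)}\int_0^\infty g(x)\mathcal J(nx)\dd x,
\end{equation}
where for $y\geq1$
\[
  \mathcal J(y)=y^{-\frac{d-1}{2d}}\sum_\pm e\big(\pm d(y/q)^{1/d}\big)W_\pm(y),
  \qquad y^jW_\pm^{(j)}(y)\ll_j1.
\]
See \cite{CN,FI}, and \cite{Qi} for the kernel with general gamma factors.

\begin{lemma}\label{lemma:dual}
Let $X$ be large, $X^{1/3}\leq H\leq X/10$ and $A\geq1$. Then
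\begin{multline*}
  \mathcal A(X,\Pi)-\mathcal A(X/2,\Pi)-\frac{\kappa X}{2}\\
  \ll_A |\kappa|H+\sum_{x\in\{X/2,X\}}\ \sum_{|n-x|\leq H}|\lambda_\Pi(n)|
  +\sum_N T^{\frac{d-1}{2}}\Big(1+\frac{TH}{X}\Big)^{-A}\frac{\mathcal B(N)}{N}.
\end{multline*}
Here $N\geq1/2$ runs over powers of $\sqrt2$, $T=(NX)^{1/d}$, and
\[
  \mathcal B(N)=\sup\Big|\sum_{n\geq1}\lambda_\Pi(n)V\Big(\frac nN\Big)e\Big(t\Big(\frac nN\Big)^{1/d}\Big)\Big|,
\]
the supremum being over real $t$ with $|t|\asymp T$ and over a family of inert $V$ supported in $[1,2]$.
\end{lemma}

\begin{proof}
In \eqref{eqn:summation} take $g$ equal to $1$ on $[X/2,X]$, supported in $[X/2-H,X+H]$, and with $g^{(i)}\ll H^{-i}$. The smoothing costs the first two terms. Insert a smooth partition of unity in the dual sum. In the piece $n\asymp N$, integrate by parts $j\geq1$ times in $x$, and then bring the $n$-sum inside the integral. Since $\int X^i|g^{(i)}|\ll X(X/H)^{j-1}$ for $0\leq i\leq j$, and $X=T^d/N$, this piece is
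\[
  \ll T^{-\frac{d-1}{2}-j}X\Big(\frac XH\Big)^{j-1}\mathcal B(N)
  =T^{\frac{d-1}{2}}\Big(\frac{X}{TH}\Big)^{j-1}\frac{\mathcal B(N)}{N}.
\]
Take $j=1$ if $TH\leq X$, and $j\geq A+1$ otherwise.
\end{proof}

\subsection{Analytic twisted sums of $\GL(2)$ coefficients}

For $(r,p)=1$ and $g\in C_c^\infty(0,\infty)$, the Voronoi formula \cite[Theorem A.4]{KMV} reads
\begin{equation}\label{eqn:Voronoi}
  \sum_{m\geq1}\lambda_\phi(m)e\Big(\frac{rm}{p}\Big)g(m)
  =i^k\sum_{n\geq1}\lambda_\phi(n)e\Big(-\frac{\bar rn}{p}\Big)\mathcal H_pg(n),
\end{equation}
where
\[
  \mathcal H_pg(y)=\frac{2\pi}{p}\int_0^\infty g(x)J_{k-1}\Big(\frac{4\pi\sqrt{xy}}{p}\Big)\dd x.
\]
The Hankel transform $\mathcal H_p$ is an isometry of $L^2(0,\infty)$. We use three facts from \cite[\S\S3.3, 7.21, 13.31]{Wa}, with $\nu=k-1$:
\begin{gather}
  J_\nu(z)=c_\nu z^\nu\int_{-1}^1e^{izt}(1-t^2)^{\nu-1/2}\dd t,\label{eqn:Jsmall}\\
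  J_\nu(z)=\sum_\pm e^{\pm iz}U_\pm(z),\qquad z^jU_\pm^{(j)}(z)\ll_j z^{-1/2}\quad(z\gg1),\label{eqn:Jlarge}
\end{gather}
and Weber's integral, valid for $a,b>0$ and $\operatorname{Re}s>0$,
\begin{equation}\label{eqn:Weber}
  \int_0^\infty e^{-2\pi sy}J_\nu(4\pi\sqrt{ay})J_\nu(4\pi\sqrt{by})\dd y
  =\frac{e^{-2\pi(a+b)/s}}{2\pi s}I_\nu\Big(\frac{4\pi\sqrt{ab}}{s}\Big).
\end{equation}

For very long sums, a known bound for a single phase will suffice.

\begin{lemma}\label{lemma:single}
Let $V$ be inert and supported in $[1,2]$, and let $M^\varepsilon\leq T\leq M^2$. Then
\[
  \sum_{m\geq1}\lambda_\phi(m)V\Big(\frac mM\Big)e\Big(T\Big(\frac mM\Big)^{1/3}\Big)
  \ll T^{1/3}M^{1/2+\varepsilon}+T^{-1/6}M^{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
This is a special case of \cite[Theorem 1.1]{AHLQ}.
\end{proof}

\subsection{Oscillatory integrals}

\begin{lemma}\label{lemma:1D}
Let $w$ be smooth and supported in an interval of length $O(D)$, with $w^{(j)}\ll_jD^{-j}$. Let $h$ be real and smooth on this interval.
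\begin{enumerate}
\item[(i)] If $R\geq1$, $|h'|\gg R/D$ and $h^{(j)}\ll_jR/D^j$ for $j\geq2$, then $\int w\,e(h)\ll_ADR^{-A}$.
\item[(ii)] If $|h''|\gg\Lambda>0$, then $\int w\,e(h)\ll\Lambda^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma 8.1]{BKY} for (i). Part (ii) is the second derivative test \cite[Lemma 3.2]{GK} together with partial integration.
\end{proof}

\begin{lemma}\label{lemma:2D}
Let $F\geq1$, and let $w$ be smooth and supported in $[1,2]^2$, with $\partial^\alpha w\ll_\alpha F^{|\alpha|/2}$. Let $\Psi$ be real and smooth on $[1,2]^2$, with $\partial^\alpha\Psi\ll_\alpha1$ for $|\alpha|\geq2$. Suppose that $\Psi_{uu}$ and $\Psi_{vv}$ have opposite signs and are $\gg1$ in absolute value. Then
\[
  \iint w(u,v)e(F\Psi(u,v))\dd u\dd v\ll F^{-1}.
\]
\end{lemma}

\begin{proof}
Put $z=F^{1/2}(u,v)$ and $\Theta(z)=2\pi F\Psi(u,v)$. In the variable $z$, all derivatives of $w$ are bounded, and so are those of $\Theta$ of order at least two. The operator $(1+|\nabla\Theta|^2)^{-1}(1-i\nabla\Theta\cdot\nabla)$ fixes $e^{i\Theta}$. Its coefficients and their derivatives are $O((1+|\nabla\Theta|)^{-1})$. Three integrations by parts therefore bound the integral by
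\[
  F^{-1}\iint(1+|\nabla\Theta(z)|)^{-3}\dd z.
\]
If $z-z_0=(a,b)$, then the scalar product of $\nabla\Theta(z)-\nabla\Theta(z_0)$ with $(a,-b)$ is the average of $\Theta_{11}a^2-\Theta_{22}b^2$ along the segment from $z_0$ to $z$. Hence $|\nabla\Theta(z)-\nabla\Theta(z_0)|\gg|z-z_0|$. Choosing $z_0$ to minimize $|\nabla\Theta|$ on the square gives $|\nabla\Theta(z)|\gg|z-z_0|$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:1+2}}\label{sec:proof1}

Let $T$ be large, let $L,M\geq1/2$, and let $V$ be an inert function supported in $[1,2]^2$. We define
\[
  \mathcal B(L,M):=\sum_{\ell\geq1}\sum_{m\geq1}\lambda_\phi(m)
  V\Big(\frac\ell L,\frac mM\Big)e\Big(T\Big(\frac{\ell m}{LM}\Big)^{1/3}\Big).
\]

\begin{proposition}\label{prop:B}
If $N=LM$ satisfies $T^{4/5}\leq N\leq T^{6/5}$, then
\[
  \mathcal B(L,M)\ll T^{1/5+\varepsilon}N^{7/10}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1+2}, given Proposition \ref{prop:B}]
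Apply Lemma \ref{lemma:dual} with $d=3$ and $H=X^{6/13}$. The first two terms are $O(X^{6/13+\varepsilon})$. By the trivial bound $\mathcal B(N)\ll N^{1+\varepsilon}$, so are the terms with $T\leq X^{6/13}$ or $T\geq X^{7/13+\varepsilon}$.

In the remaining range $N=T^3/X$ lies between $T^{5/6}$ and $T^{8/7+\varepsilon}$. Write $n=\ell m$ and insert smooth partitions of unity in $\ell$ and $m$. Since $\lambda_\phi$ is real, the sign of the phase is irrelevant. Proposition \ref{prop:B} applies to each of the $O(\log X)$ pieces, and gives
\[
  \frac{T\,\mathcal B(N)}{N}\ll T^{6/5+\varepsilon}N^{-3/10}
  =T^{\varepsilon}(TX)^{3/10}\ll X^{6/13+\varepsilon}.
\]
We sum over $N$, and then over $X,X/2,X/4,\ldots$. As $6/13=1/2-1/26$, the theorem follows.
\end{proof}

\subsection{Estimates of bilinear forms}

For the rest of this section $N=LM$ and $T^{4/5}\leq N\leq T^{6/5}$. Fix $\eta\in(0,1/100)$, and put
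\[
  K:=(NT)^{2/5}.
\]
We will show that $|\mathcal B(L,M)|^2\ll NKT^{2\eta+\varepsilon}$. The range of $N$ implies
\begin{equation}\label{eqn:sizes}
  K\geq T^{18/25},\qquad T^{2/25}\leq N/K\leq T^{8/25}<T^{1/3}.
\end{equation}

\subsubsection{Large $L$}

Suppose $L\geq T^{2/3}$. By van der Corput's second derivative estimate \cite[Theorem 2.2]{GK} and partial summation, the $\ell$-sum is $O(T^{1/2}+LT^{-1/2})$ for each $m$. With \eqref{eqn:sizes} this gives
\begin{equation}\label{eqn:large}
  |\mathcal B(L,M)|^2\ll T^\varepsilon N^2\Big(\frac{T}{L^2}+\frac1T\Big)
  \ll N^2T^{-1/3+\varepsilon}\ll NKT^\varepsilon.
\end{equation}

\subsubsection{Medium $L$}

Suppose $L\leq T^{2/3}$ and $M\leq KT^\eta$. Let $Y=\lfloor N/(KT^{2\eta})\rfloor$, so that $1\leq Y\leq LT^{-\eta}$. The Cauchy--Schwarz inequality in $m$ and the Weyl--van der Corput inequality in $\ell$ give
\begin{equation}\label{eqn:vdC}
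  |\mathcal B(L,M)|^2\ll T^\varepsilon\frac NY\Big(N+\sum_{1\leq h<Y}|\Sigma_h|\Big),
\end{equation}
where
\[
  \Sigma_h=\sum_{\ell,m}w\Big(\frac\ell L,\frac mM\Big)e\Big(F\Psi\Big(\frac\ell L,\frac mM\Big)\Big).
\]
Here, with $\tau=h/L\leq T^{-\eta}$, we have $F=T\tau\geq T^{1/3}$ and
\[
  w(u,v)=V(u+\tau,v)\overline{V(u,v)},\qquad
  \Psi(u,v)=\frac{(u+\tau)^{1/3}-u^{1/3}}{\tau}\,v^{1/3}.
\]
The function $\Psi-\frac13u^{-2/3}v^{1/3}$ and all its derivatives are $O(\tau)$. Thus
\[
  |\Psi_u|\asymp|\Psi_v|\asymp1,\qquad \Psi_{uu}\asymp-\Psi_{vv}\asymp1.
\]

Poisson summation in both variables gives
\[
  \Sigma_h=N\sum_{a,b\in\mathbb Z}\iint w(u,v)e\big(F\Psi(u,v)-aLu-bMv\big)\dd u\dd v.
\]
By Lemma \ref{lemma:1D} (i), we may restrict to $|a|\asymp F/L$ and $|b|\asymp F/M$ with a negligible error. These integers are nonzero, so there are $O(F^2/N)$ such pairs. Lemma \ref{lemma:2D} then gives $\Sigma_h\ll F$.

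If we apply Poisson summation only in $m$, there are $O(F/M)$ frequencies to consider. Each contributes $O(MF^{-1/2})$ by Lemma \ref{lemma:1D} (ii), so $\Sigma_h\ll LF^{1/2}$. The two bounds together imply
\[
  \Sigma_h\ll F^{1/3}(LF^{1/2})^{2/3}=(Th)^{2/3}.
\]
Since $(TN/K)^{2/3}=K$, we deduce from \eqref{eqn:vdC} that
\begin{equation}\label{eqn:medium}
  |\mathcal B(L,M)|^2\ll T^\varepsilon N\Big(\frac NY+(TY)^{2/3}\Big)\ll NKT^{2\eta+\varepsilon}.
\end{equation}

\subsubsection{Small $L$}

Suppose $KT^\eta\leq M\leq T^{1-\eta}$. Put
\[
  P=\frac MK,\qquad D=\frac{M^2}{PT},\qquad f_\ell(x)=T\Big(\frac{\ell x}{N}\Big)^{1/3}.
\]
By \eqref{eqn:sizes} we have
\begin{equation}\label{eqn:sizes2}
  P\geq T^\eta,\quad L\leq T^{1/3},\quad
  \frac DP=\frac{K^2}{T}\geq T^{11/25},\quad 1\leq\frac MD=\frac TK\leq T^{1/2}.
\end{equation}
Let $\mathcal P$ be the set of primes in $[P,2P]$, so that $|\mathcal P|\gg P/\log P$.

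\smallskip
\emph{The dissection.}
Fix a smooth $\psi$ supported in $[2,4]$ with $\sum_{r\in\mathbb Z}\psi(y-r)=1$. For $p\in\mathcal P$ and $p\nmid r$, let $\psi_{p,r}(y)$ be $\psi(y)+\psi(y-1)$ if $p\mid r+1$, and $\psi(y)$ otherwise. These functions are supported in $[2,5]$, and $\sum_{p\nmid r}\psi_{p,r}(y-r)=1$. For a triple $\omega=(p,\ell,r)$ with $p\nmid r$, define
\[
  g_\omega(x)=V\Big(\frac\ell L,\frac xM\Big)\psi_{p,r}\big(pf_\ell'(x)-r\big)\,e(\rho_\omega(x)),
  \qquad \rho_\omega(x)=f_\ell(x)-\frac{rx}{p}.
\]
This vanishes unless $r\asymp PT/M$. It is supported in an interval of length $O(D)$, on which the $j$-th derivative of its amplitude is $O(D^{-j})$ and
\begin{equation}\label{eqn:rho}
  \frac2p\leq\rho_\omega'\leq\frac5p,\qquad \rho_\omega^{(j)}\ll\frac{D/P}{D^{j}}\quad(j\geq2).
\end{equation}
For every $p\in\mathcal P$ we have
\[
  \mathcal B(L,M)=\sum_{\ell}\sum_{p\nmid r}\sum_{m}\lambda_\phi(m)e\Big(\frac{rm}{p}\Big)g_\omega(m).
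\]
Write $G_\omega=\mathcal H_pg_\omega$. Averaging over $p$ and applying \eqref{eqn:Voronoi}, we get
\[
  \mathcal B(L,M)=\frac{i^k}{|\mathcal P|}\sum_{n\geq1}\lambda_\phi(n)\sum_\omega e\Big(-\frac{\bar rn}{p}\Big)G_\omega(n).
\]
If $n>100M$, the derivative of $2\sqrt{nx}/p$ exceeds $7/p$ on $[M,2M]$. These $n$ contribute negligibly, by \eqref{eqn:Jlarge}, \eqref{eqn:rho} and Lemma \ref{lemma:1D} (i) with $R=(D/P)(n/M)^{1/2}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eqn:CS}
  |\mathcal B(L,M)|^2\ll1+\frac{T^\varepsilon M}{P^2}\,\mathcal S,\qquad
  \mathcal S:=\sum_{n\geq1}\Big|\sum_\omega e\Big(-\frac{\bar rn}{p}\Big)G_\omega(n)\Big|^2.
\end{equation}

The product $G_\omega\overline{G_{\omega'}}$ is $y^{k-1}$ times a smooth function on $[0,\infty)$, and it decays rapidly with its derivatives. So we may extend it by zero and apply Poisson summation in $n$. With $\omega'=(p',\ell',r')$, this gives
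\[
  \mathcal S=\sum_{\omega,\omega'}\ \sum_{\xi\in\frac{\bar r}{p}-\frac{\overline{r'}}{p'}+\mathbb Z}I_{\omega,\omega'}(\xi),
  \qquad I_{\omega,\omega'}(\xi)=\int_0^\infty G_\omega(y)\overline{G_{\omega'}(y)}e(-\xi y)\dd y.
\]

\smallskip
\emph{The zero frequency.}
The value $\xi=0$ occurs only if $p=p'$ and $r-r'=pj$ with $j\in\mathbb Z$. As $\mathcal H_p$ is an isometry, $I_{\omega,\omega'}(0)=\int g_\omega\overline{g_{\omega'}}$. The phase of this integral is $f_\ell(x)-f_{\ell'}(x)-jx$, and on the support of the integrand
\begin{equation}\label{eqn:overlap}
  |f_\ell'(x)-f_{\ell'}'(x)-j|\leq3/p.
\end{equation}
If $\ell=\ell'$, this forces $j=0$, and these terms contribute $O(PLM)$ in total.

If $\ell\neq\ell'$, put $\tau=|\ell-\ell'|/L$. Then $|f_\ell''-f_{\ell'}''|\asymp T\tau/M^2$, so that $I_{\omega,\omega'}(0)\ll M(T\tau)^{-1/2}$ by Lemma \ref{lemma:1D} (ii). Condition \eqref{eqn:overlap} allows $O(1+T\tau/M)$ values of $j$. For each of them it confines $x$ to an interval of length $O(D/\tau)$, and hence $r$ to $O(1/\tau)$ values. For fixed $p$ and $\ell$, the contribution is therefore
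\[
  \ll\sum_{\ell'\neq\ell}\Big(\frac1\tau+\frac TM\Big)\frac{M}{(T\tau)^{1/2}}
  \ll\frac{ML^{3/2}}{T^{1/2}}+LT^{1/2}\ll M+LT^{1/2},
\]
by \eqref{eqn:sizes2}. So the zero frequency contributes
\begin{equation}\label{eqn:zero}
  O(PLM+PL^2T^{1/2}).
\end{equation}

\smallskip
\emph{The nonzero frequencies.}
Let $\xi\neq0$, so that $h=pp'\xi$ is a nonzero integer. Insert $e^{-2\pi\sigma y}$ in $I_{\omega,\omega'}(\xi)$, apply \eqref{eqn:Weber} with $s=\sigma+i\xi$, and let $\sigma\to0^+$. We obtain
\begin{equation}\label{eqn:I}
  |I_{\omega,\omega'}(\xi)|=\frac{2\pi}{|h|}\bigg|\iint g_\omega(x)\overline{g_{\omega'}(x')}\,
  e\Big(\frac{p'x}{ph}+\frac{px'}{p'h}\Big)J_{k-1}\Big(\frac{4\pi\sqrt{xx'}}{|h|}\Big)\dd x\dd x'\bigg|.
\end{equation}

Suppose first that $|h|>10P$, and insert \eqref{eqn:Jsmall}. Apart from $\rho_\omega$, the phase has $x$-derivative at most $4/|h|<1/p$ in absolute value. By \eqref{eqn:rho}, the whole phase has $x$-derivative at least $1/p$. Lemma \ref{lemma:1D} (i) gives
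\[
  I_{\omega,\omega'}(\xi)\ll|h|^{-k}M^{k-1}D^2(D/P)^{-A},
\]
so these frequencies contribute negligibly in total.

For $1\leq|h|\leq10P$, insert \eqref{eqn:Jlarge} and put $(x,x')=(Mu,Mv)$. Up to terms linear in $u$ and $v$, the phase is $T\Psi$, where
\[
  \Psi(u,v)=\Big(\frac{\ell u}{L}\Big)^{1/3}-\Big(\frac{\ell'v}{L}\Big)^{1/3}\pm\frac{2M}{T|h|}\sqrt{uv}.
\]
Since $M/T\leq T^{-\eta}$, we have $-\Psi_{uu}\asymp\Psi_{vv}\asymp1$. The amplitude is $O((|h|/M)^{1/2})$, and each derivative costs a factor $O(M/D)=O(T^{1/2})$. Lemma \ref{lemma:2D} yields
\begin{equation}\label{eqn:I<<}
  I_{\omega,\omega'}(\xi)\ll M^{3/2}T^{-1}|h|^{-1/2}.
\end{equation}

It remains to count the terms. If $p\neq p'$, then
\[
  h\equiv\bar rp'\pmod p,\qquad h\equiv-\overline{r'}p\pmod{p'}.
\]
Thus $p,p',h$ determine $r$ modulo $p$ and $r'$ modulo $p'$, which leaves $O((T/M)^2)$ pairs $(r,r')$. By \eqref{eqn:I<<}, these terms contribute
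\begin{equation}\label{eqn:nonzero}
  \ll P^2L^2\Big(\frac TM\Big)^2\frac{M^{3/2}}{T}\sum_{1\leq h\leq10P}h^{-1/2}
  \ll P^2L^2TK^{-1/2}.
\end{equation}
If $p=p'$, then $h=pj$ with $1\leq|j|\leq10$. There are $O(PT/M)$ choices of $r$, and then $O(T/M)$ choices of $r'$, because $\overline{r'}\equiv\bar r-j\pmod p$. These terms contribute $O(PL^2TK^{-1/2})$, which is smaller.

The second term of \eqref{eqn:zero} is also dominated by \eqref{eqn:nonzero}. Hence \eqref{eqn:CS} gives
\begin{equation}\label{eqn:small}
  |\mathcal B(L,M)|^2\ll T^\varepsilon N\big(K+LTK^{-1/2}\big)\ll NKT^\varepsilon,
\end{equation}
where the last step uses $L\leq N/K$ and $NT=K^{5/2}$.

\subsubsection{Proof of Proposition \ref{prop:B}}

If $M\geq T^{1-\eta}$, we apply Lemma \ref{lemma:single} for each $\ell$. By \eqref{eqn:sizes} this gives
\[
  |\mathcal B(L,M)|^2\ll N^2T^{-1/3+\eta+\varepsilon}\ll NKT^{\eta+\varepsilon}.
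\]
If $KT^\eta\leq M\leq T^{1-\eta}$, we use \eqref{eqn:small}. If $M\leq KT^\eta$, we use \eqref{eqn:large} or \eqref{eqn:medium}, according as $L\geq T^{2/3}$ or not. In every case $|\mathcal B(L,M)|^2\ll NKT^{2\eta+\varepsilon}$. Since $\eta$ is arbitrary and $NK=N^{7/5}T^{2/5}$, Proposition \ref{prop:B} follows. \qed

\section{Proof of Theorem \ref{thm:cusp}}\label{sec:proof2}

\begin{proposition}\label{prop:mult}
Let $N$ be large and $N^{1/(2d)}\leq|t|\leq N^3$. For every interval $\mathcal I\subset[N,2N]$,
\[
  \sum_{n\in\mathcal I}\lambda_\pi(n)e\Big(t\Big(\frac nN\Big)^{1/d}\Big)\ll\frac{N\log\log N}{\log N}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cusp}, given Proposition \ref{prop:mult}]
Apply Lemma \ref{lemma:dual} with $\kappa=0$, $A=d$ and
\[
  H=X^{\frac{d-1}{d+1}}(\log X)^{-\frac{2(1-\gamma)}{d+1}}.
\]
Shiu's theorem \cite[Theorem 1]{Sh} and \eqref{eqn:gamma} bound the short sums by
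\[
  \frac{H}{\log X}\exp\Big(\sum_{p\leq2X}\frac{|\lambda_\pi(p)|}{p}\Big)\ll H(\log X)^{-\gamma}.
\]
Fix a sufficiently small $\eta=\eta(d)>0$. The terms with $T\leq X^{1-\eta}/H$ contribute $O(HX^{-\eta/2})$ by the trivial bound. For the other terms we have $N^{1/d}\leq T\leq N^2$ and $\log N\gg\log X$, because $d\geq3$. By Proposition \ref{prop:mult} and partial summation they contribute
\[
  \ll\Big(\frac XH\Big)^{\frac{d-1}{2}}\frac{\log\log X}{\log X}
  =H(\log X)^{-\gamma}\log\log X.
\]
Summing over $X,X/2,X/4,\ldots$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Let $z=(\log N)^A$, where $A$ is large in terms of $d$. Write $n=pm$, where $p=P^+(n)$ is the largest prime factor of $n$. There are $O(N/z)$ integers $n\leq2N$ with $p\leq z$ or $p\mid m$. By the Cauchy--Schwarz inequality and $|\lambda_\pi|\leq\tau_d$, they contribute $O(Nz^{-1/2}(\log N)^{d^2})$. For all other $n$ we have $P^+(m)<p$ and $\lambda_\pi(n)=\lambda_\pi(p)\lambda_\pi(m)$.

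By Chebyshev's bound and \eqref{eqn:gamma}, the terms with $m\leq z$ contribute
\begin{equation}\label{eqn:primes}
  \ll\frac{N}{\log N}\sum_{m\leq z}\frac{|\lambda_\pi(m)|}{m}\ll\frac{N\log z}{\log N}.
\end{equation}

In the terms with $p,m>z$, we detect the condition $P^+(m)<p$ by
\[
  \int_0^1e\big(\theta(p-P^+(m))\big)\sum_{1\leq j\leq2N}e(-j\theta)\dd\theta,
\]
at the cost of a factor $O(\log N)$. A dyadic division leaves $O(\log N)$ bilinear forms
\[
  \mathcal C=\sum_{\substack{U<u\leq2U,\ V<v\leq2V\\ uv\in\mathcal I}}\alpha_u\beta_v\,e\Big(t\Big(\frac{uv}{N}\Big)^{1/d}\Big),
\]
with $z\leq U\leq V$, $UV\asymp N$, and coefficients bounded by $\tau_d$.

Apply the Cauchy--Schwarz inequality in $v$. Each pair $u,u'$ produces a sum of $e(F(v/V)^{1/d})$ over a subinterval of $(V,2V]$, where $|F|\asymp|t||u-u'|/U$. If $|u-u'|\geq U|t|^{-1/2}$, then $N^{1/(4d)}\ll|F|\ll V^6$. In this range van der Corput's higher derivative estimates \cite[Theorem 2.9]{GK} bound the sum by $O(VN^{-c})$ for some $c=c(d)>0$. For each $u$ there are $O(1+U|t|^{-1/2})$ other values of $u'$, which we treat trivially. Hence
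\[
  |\mathcal C|^2\ll\|\alpha\|_2^2\|\beta\|_2^2\,V\big(1+U|t|^{-1/2}+UN^{-c}\big)
  \ll N^2(\log N)^{2d^2}z^{-1}.
\]
For large $A$, the bilinear forms contribute $O(N/\log N)$ in total. Since $\log z\ll\log\log N$, the proposition follows.
\end{proof}

\begin{remark}
The saving in Theorem \ref{thm:cusp} is limited by \eqref{eqn:primes}, where we obtain no cancellation in the sum over primes.
\end{remark}

\end{document}
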